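# Connected Flow is Fixed-Parameter Tractable up to Two Extra Units of Capacity

Claude

*Autonomous unpublished manuscript*

The Connected Flow problem asks for a cheapest connected circulation in a directed graph that respects edge capacities and visits each of $k$ demand vertices a prescribed number of times. Mannens, Nederlof, Swennenhuis and Szilágyi showed that capacities make it NP-complete already for $k=2$. We show that the problem becomes fixed-parameter tractable once capacities may be exceeded by an additive constant. With $W$ the largest edge cost, we obtain:

1. a randomized $O^*(2^kW)$ time algorithm that meets all demands exactly, pays at most the optimum of the original instance, and exceeds odd capacities by at most $1$ and even capacities by at most $2$;
2. as a special case, an algorithm for directed graphs that have a simple cycle through $k$ given vertices: it finds a closed walk through them that is no more expensive and visits no vertex more than twice, which is best possible;
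3. extensions to cycles meeting $k$ vertex sets and to the capacitated Rural Postman problem, and a deterministic $O^*(k^{O(k)})$ time algorithm for the problem without costs.

The randomized algorithms build on a polynomial of Kowalik et al. [ESA'20].

## 1 Introduction

An instance of Connected Flow consists of a directed graph with edge costs and capacities, and a set $D$ of vertices with demands. A solution is a closed walk that visits every vertex of $D$ as often as its demand prescribes and uses no edge more often than its capacity allows. Mannens et al. [14] introduced the problem as a capacitated generalization of Many Visits TSP (MVTSP) [3, 13].

The first parameter they consider is $k=|D|$. Without capacities the problem reduces to MVTSP on $k$ cities and can be solved in time $O^*(4^k)$. With capacities, even feasibility is NP-complete for $k=2$, by a reduction from two disjoint paths [8]. Their algorithms for the capacitated problem therefore need a graph with a small vertex cover or small treewidth.

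The same obstacle separates directed from undirected cycle problems. In undirected graphs, a cycle through $k$ given vertices can be found in randomized time $O^*(2^k)$ [4, 16], and so can a cycle that collects $k$ colors [6, 7]. In directed graphs, two given vertices already make the problem NP-complete.

The usual remedy in directed routing is to allow some congestion. The closest earlier result of this kind is by Giannopoulou, Kawarabayashi, Kreutzer and Kwon [9]. Given $k$ terminal pairs, they either conclude that disjoint paths do not exist, or connect the pairs using every vertex at most twice. Trying all cyclic orders gives the same guarantee for a cycle through $k$ vertices. Their algorithm rests on directed tangle decompositions, does not handle costs, and takes time $n^{g(k)}$ for some function $g$. For prescribed pairs, deciding whether a routing with a given congestion exists is W[1]-hard on acyclic graphs [1] and NP-complete for a constant number of pairs in general [2]. Recent subexponential algorithms for Hamiltonicity [12] are measured in the total number of vertices, so they do not help when $k$ is small.

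To our knowledge, no fixed-parameter algorithm in $k$ was known for Connected Flow with any constant violation of the capacities.

**Our Contributions.** Let $\mathsf{OPT}$ be the optimum under the original capacities, and let
$$\mathsf{cap}^+(e)=2\lfloor \mathsf{cap}(e)/2\rfloor+2$$
be the smallest even number larger than $\mathsf{cap}(e)$. Infinite capacities stay infinite. Our main result holds for all directed graphs, with demands and capacities given in binary.

**Theorem 1.** *Given an instance of Connected Flow with $k$ demand vertices and $\mathsf{OPT}<\infty$, a connected flow $f\le \mathsf{cap}^+$ of cost at most $\mathsf{OPT}$ can be found in randomized time $O^*(2^kW)$. For $0<\varepsilon\le 1$, one of cost at most $(1+\varepsilon)\mathsf{OPT}$ can be found in randomized time $O^*(2^k/\varepsilon)$.*

The running time matches the one Kowalik et al. [13] obtain for MVTSP on $k$ cities, which has neither capacities nor vertices without demand. For unit capacities we get the following.

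**Corollary 2.** *Suppose a directed graph has a simple cycle of cost $C$ through $k$ given vertices. In randomized time $O^*(2^kW)$ one can find a closed walk of cost at most $C$ that visits each given vertex exactly once and every other vertex at most twice.*

By [8], "twice" cannot be replaced by "once" unless $\mathsf{NP}=\mathsf{RP}$, even for $k=2$.

The method also applies when there are many relevant vertices but they form few groups. The next theorem is a directed counterpart of the colored cycle algorithms of [6, 7].

**Theorem 3.** *Suppose a directed graph has a simple cycle of cost $C$ that meets each of $k$ given vertex sets. In randomized time $O^*(2^kW)$ one can find a closed walk of cost at most $C$ that meets each set and visits every vertex at most twice.*

Gutin, Wahlström and Yeo [10] gave a randomized fixed-parameter algorithm for Rural Postman with polynomially bounded costs, parameterized by the number of components of required edges. We extend the directed case to capacities.

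**Theorem 4.** *Let $\mathsf{req}:E\to\mathbb N$ be given in unary, and suppose its support has $c\ge1$ connected components. Suppose a closed walk of cost $C$ uses every edge $e$ between $\mathsf{req}(e)$ and $\mathsf{cap}(e)$ times. In randomized time $O^*(2^cW)$ one can find a closed walk of cost at most $C$ that uses every edge $e$ between $\mathsf{req}(e)$ and $2\,\mathsf{cap}(e)-\mathsf{req}(e)$ times.*

Finally, a separate combinatorial argument gives two deterministic algorithms.

**Theorem 5.** *Given an instance of Connected Flow with $\mathsf{OPT}<\infty$, one can deterministically find*

*(a) a connected flow $f\le\mathsf{cap}+1$ of cost at most $\mathsf{OPT}$ in time $O^*(n^{O(k)})$;*

*(b) a connected flow $f\le\mathsf{cap}+2$ in time $O^*(k^{O(k)})$.*

Our starting point is the Cut&Count technique [5] in the form used by Kowalik et al. [13]. They sum a product of two determinants over all bipartitions of the vertices, and disconnected solutions cancel modulo $2$. We partition only the demand vertices, and let both determinants use the rest of the graph *with the same variables*. Disconnected solutions still cancel, although the two sides may now overlap. This alone would double the capacities. To make the loss additive, we give each side about half of every capacity. We then show that every connected flow can be divided between the two sides in a way that survives the cancellation.

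**Notation and Formal Problem Definitions.** The notation $O^*(\cdot)$ hides factors polynomial in the input size. We write $[k]=\{1,\dots,k\}$, $n=|V|$ and $m=|E|$, and $W\ge1$ is an upper bound on the edge costs. Connectivity means weak connectivity. A *circulation* is a function $f:E\to\mathbb N$ with equal inflow and outflow at every vertex. Its *components* are those of its support. Each component is itself a circulation and can be traversed by one closed walk.

> **Connected Flow**
>
> **Input:** A directed graph $G=(V,E)$, a set $D=\{v_1,\dots,v_k\}\subseteq V$, and functions $\mathsf{dem}:D\to\mathbb N$, $\mathsf{cost}:E\to\mathbb N$ and $\mathsf{cap}:E\to\mathbb N\cup\{\infty\}$.
>
> **Task:** Find a connected flow $f\le\mathsf{cap}$ minimizing $\mathsf{cost}(f)=\sum_e\mathsf{cost}(e)f(e)$. Here a *flow* is a circulation with inflow $\mathsf{dem}(v)$ at every $v\in D$.

We delete edges of capacity $0$ and vertices of demand $0$, and assume $k\ge 1$. To *split* a vertex $v$ is to replace it by $v^{\mathsf{in}}$, which receives its incoming edges, $v^{\mathsf{out}}$, which receives its outgoing edges, and an edge $(v^{\mathsf{in}},v^{\mathsf{out}})$ of cost $0$. Let $G'$ be obtained by splitting all vertices of $D$, and call the new edges *demand edges*. Flows in $G$ correspond to circulations in $G'$ with the prescribed values on the demand edges. This correspondence preserves connectivity.

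Our randomized algorithms succeed with probability at least $1/2$. They check their output, so they never return a flow that violates the stated demand, connectivity or capacity conditions.

**Organization.** Section 2 introduces the polynomial. Section 3 proves Theorem 1 and Corollary 2, and Section 4 proves Theorems 3 and 4. Section 5 contains the deterministic algorithms and does not depend on Sections 2–4. Section 6 lists open problems.

## 2 Counting with two layers

A *slot system with $k$ groups* is a directed multigraph, with loops allowed, whose edges are called *slots* and have costs in $\{0,\dots,W\}$. The slots are partitioned into a set $O$ of *optional* slots, a set $M$ of *mandatory* slots, and sets $A_1,B_1,\dots,A_k,B_k$. For every $i$ we require that $A_i\neq\emptyset$ and that $A_i\cup B_i$ forms a connected subgraph. For $Y\subseteq[k]$ put
$$R(Y)=M\cup\bigcup_{i\in Y}A_i\cup\bigcup_{i\notin Y}B_i .$$

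**Definition 1.** A *$Y$-layer* is a permutation $\pi$ of a set $S$ of slots such that $R(Y)\subseteq S\subseteq R(Y)\cup O$ and the head of $a$ is the tail of $\pi(a)$ for all $a\in S$. The pair $(a,\pi(a))$ is a *transition* at this vertex. A *configuration* is a triple $(Y,\pi_1,\pi_2)$ where $1\in Y\subseteq[k]$, $\pi_1$ is a $Y$-layer and $\pi_2$ is a $([k]\setminus Y)$-layer.

The *load* $\ell(a)\in\{0,1,2\}$ of a slot is the number of layers containing it. Each cycle of $\pi_1$ or $\pi_2$ is a closed walk, so $\ell$ is a circulation. It equals $2$ on $M$ and $1$ on every $A_i\cup B_i$.

Introduce a variable $x_{a,b}$ of cost $\mathsf{cost}(a)$ for each pair of slots such that the head of $a$ is the tail of $b$. The *monomial* of a configuration is the product of the variables of all transitions of both layers. It determines the load, and its total cost is the cost of the load. Let $P$ be the sum of the monomials of all configurations, taken over $\mathbb F_2$.

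This polynomial is easy to evaluate. Consider the matrix indexed by $R(Y)\cup O$ whose entry $(a,b)$ is $x_{a,b}$ if that variable exists and $0$ otherwise. Add $1$ to the diagonal entry of each optional slot, and let $\Delta(Y)$ be the determinant. In characteristic $2$ its expansion is the sum over all $Y$-layers, where choosing an added $1$ means omitting that slot. Hence
$$P=\sum_{1\in Y\subseteq[k]}\Delta(Y)\,\Delta([k]\setminus Y). \tag{1}$$

We first show that disconnected configurations cancel.

**Lemma 1.** *If a monomial has nonzero coefficient in $P$, then all slots of load $1$ lie in the same component of its load.*

*Proof.* Suppose a component $X$ contains a slot $a$ of load $1$ but does not contain $A_1$. Take any configuration with this monomial. Every cycle of $\pi_1$ or $\pi_2$ lies inside $X$ or is disjoint from it, and the same holds for every set $A_i\cup B_i$.

Exchange the two layers on $X$, and change the membership in $Y$ of every $i$ with $A_i\subseteq X$. The index $1$ is unaffected, so this gives a configuration with the same monomial. It differs from the original because $a$ has changed layers. The operation is its own inverse, so the number of configurations with this monomial is even. ∎

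Next we give a condition under which a monomial does not cancel. The *transition graph* $\Gamma$ of a configuration is an undirected multigraph with two nodes $a^{t},a^{h}$ for each slot $a$ of positive load. It has

- an edge $a^hb^t$ for every transition $(a,b)$ of each layer, and
- an edge $a^ta^h$, called a *link*, for every slot $a$ of load $1$.

Every node has degree $2$, so $\Gamma$ is a disjoint union of cycles. Note that $\Gamma$ depends only on the monomial.

**Lemma 2.** *If the transition graph of a configuration is a single cycle, then its monomial has coefficient $1$ in $P$.*

*Proof.* Take any configuration with this monomial. Color each transition by the number of its layer, and each link by the number of the layer that does not contain its slot. The two edges at every node then have different colors. A link of a slot in $A_1$ has color $2$, because $1\in Y$. As $\Gamma$ is a cycle, this determines all colors, and hence $\pi_1$ and $\pi_2$. It also determines $Y$, since $i\in Y$ exactly if $A_i$ belongs to the first layer. So only one configuration has this monomial. ∎

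To extract a monomial we use the standard isolation technique [11, 15].

**Lemma 3.** *Let $Q\in\mathbb F_2[x_1,\dots,x_N]$ be nonzero and of degree at most $2$ in each variable. Suppose $x_j$ has cost $c_j\in\{0,\dots,W\}$. With probability at least $1/2$, a cheapest monomial of $Q$ can be found using $N^{O(1)}W$ evaluations of $Q$ over an extension field of $\mathbb F_2$ and $O^*(W)$ additional time.*

*Proof.* Choose $\rho_1,\dots,\rho_N$ independently and uniformly from $[4N]$, and give $x_j$ the weight $\omega_j=(8N^2+1)c_j+\rho_j$. The numbers $\rho_j$ contribute at most $8N^2$ to a monomial, so a monomial of minimum weight has minimum cost.

Fix all random choices except $\rho_j$. The minimum weight is then the minimum of at most three linear functions of $\rho_j$, one for each exponent of $x_j$. It has at most two breakpoints. Thus two minimum weight monomials disagree on the exponent of $x_j$ with probability at most $2/(4N)$. By a union bound, the minimum weight monomial is unique with probability at least $1/2$. Assume this is the case.

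Substitute $x_j=t^{3\omega_j}$ for all $j$. The lowest term of the resulting polynomial in $t$ comes from the unique monomial, and every other monomial has degree larger by at least $3$. If we instead substitute $t^{3\omega_j+1}$ for one variable $x_j$, the lowest degree rises by exactly the exponent of $x_j$ in that monomial. So $N+1$ univariate polynomials of degree $N^{O(1)}W$ reveal the monomial. We compute them by evaluation and fast interpolation over a field of size $N^{O(1)}W$. ∎

## 3 Parameterization by number of demand vertices

In this section we prove Theorem 1. We first make the demands and capacities polynomial, and then build a slot system.

### 3.1 Reducing demands and capacities

The following reduction uses the proximity argument of Kowalik et al. [13] and Mannens et al. [14]. We include the proof because we also need to preserve parities.

**Lemma 4.** *It suffices to prove Theorem 1 for instances whose demands and capacities are at most $U=m(n+2)+n$.*

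*Proof.* Compute a cheapest flow $r\le\mathsf{cap}$, ignoring connectivity. This is a minimum cost circulation problem in $G'$. Let $s$ be an optimal connected flow, and let $T$ be a spanning tree of its support in $G$.

**Claim 1.** *There is a flow $s'\le\mathsf{cap}$ that is positive on $T$, has cost at most $\mathsf{OPT}$, and satisfies $|s'(e)-r(e)|\le n$ for all $e$.*

*Proof of Claim.* In $G'$, decompose $s-r$ into cycles with entries in $\{0,\pm1\}$ whose signs agree with those of $s-r$. These cycles avoid the demand edges. Adding any subfamily of them to $r$ gives a flow that lies between $r$ and $s$ on every edge. In particular each cycle has nonnegative cost, by the optimality of $r$. For each $e\in T$ with $r(e)=0$, select a cycle containing $e$. Let $s'$ be $r$ plus the at most $n$ selected cycles, each added once. It has all the stated properties. ■

Write $r=\sum_C\lambda_C\chi_C$ as a sum over at most $m$ simple directed cycles, where $\chi_C$ is the incidence vector of $C$. Let $\mu_C$ be the largest even number with $0\le\mu_C\le\lambda_C-n-1$, or $0$ if there is none. Put $g=\sum_C\mu_C\chi_C$. All values of $g$ are even, and $\lambda_C-\mu_C\le n+2$ for every $C$. Moreover, $r(e)-g(e)\ge n+1$ whenever $g(e)>0$. It follows that $0\le s'-g\le U$, and that $s'-g$ has the same support as $s'$.

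Form a new instance with capacities $\min\{\mathsf{cap}-g,U\}$, in which each demand is reduced by the inflow of $g$. The new demands are the inflows of $r-g$, so they lie between $1$ and $U$. The component of $s'-g$ that contains $T$ solves the new instance at cost at most $\mathsf{OPT}-\mathsf{cost}(g)$.

Let $f$ be the flow that Theorem 1 returns for the new instance. Since $g$ is even, $f+g\le\mathsf{cap}^+$. All demand vertices lie in one component of $f+g$, and we return this component. Both cost guarantees carry over. ∎

### 3.2 The fixed-parameter algorithm

**Theorem 1 (restated).** *Given an instance of Connected Flow with $k$ demand vertices and $\mathsf{OPT}<\infty$, a connected flow $f\le \mathsf{cap}^+$ of cost at most $\mathsf{OPT}$ can be found in randomized time $O^*(2^kW)$. For $0<\varepsilon\le 1$, one of cost at most $(1+\varepsilon)\mathsf{OPT}$ can be found in randomized time $O^*(2^k/\varepsilon)$.*

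*Proof.* Apply Lemma 4. Build a slot system of polynomial size on the vertices of $G'$ as follows.

- Every original edge $e$ gets $\lfloor\mathsf{cap}(e)/2\rfloor+1$ parallel optional slots of cost $\mathsf{cost}(e)$.
- The demand edge of $v_i$ gets $\lceil\mathsf{dem}(v_i)/2\rceil-1$ mandatory slots and one slot forming $A_i$. If $\mathsf{dem}(v_i)$ is even, it gets one further slot forming $B_i$. Otherwise $B_i=\emptyset$. These slots have cost $0$.
- Every vertex $z$ gets an additional optional loop $o_z$ of cost $0$.

Given a monomial of $P$, add up the loads of the slots of each edge and ignore the loops $o_z$. This gives a circulation of the same cost. It is at most $\mathsf{cap}^+(e)$ on each original edge $e$ and equals $\mathsf{dem}(v_i)$ on the demand edge of $v_i$. By Lemma 1, all demand edges lie in one component. This component is a connected flow $f\le\mathsf{cap}^+$ that costs no more than the monomial.

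It remains to show that $P$ has a cheap monomial.

**Claim 2.** *For every connected flow $s\le\mathsf{cap}$, the polynomial $P$ has a monomial of cost $\mathsf{cost}(s)$.*

*Proof of Claim.* View $s$ as a circulation in $G'$. Since $s/2$ is a fractional circulation, integrality of flows gives a circulation $s_1$ with $\lfloor s/2\rfloor\le s_1\le\lceil s/2\rceil$. Put $s_2=s-s_1$.

We choose sets of slots $S_1,S_2$. For every edge $e$ with $s(e)>0$, first put $\lceil s(e)/2\rceil-1$ of its slots into both sets. Then:

- If $s(e)$ is odd, put one further slot into the set $S_j$ with $s_j(e)=\lceil s(e)/2\rceil$.
- If $s(e)$ is even, put one further slot into $S_1$ and a different one into $S_2$.

This uses $\lfloor s(e)/2\rfloor+1$ slots of $e$, and that many exist. On the demand edge of $v_i$, we take the mandatory slots as the common ones and $A_i\cup B_i$ as the further ones. We also put $o_z$ into both sets for each vertex $z$ visited by $s$.

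The set $S_j$ has exactly $s_j(e)$ slots of each edge $e$, so it is balanced at every vertex. Also, every edge in the support of $s$ has a slot lying in exactly one of the two sets. After exchanging the names of the sets if necessary, $A_1\subseteq S_1$. Let $Y=\{i:A_i\subseteq S_1\}$. Matching the incoming slots of $S_j$ with its outgoing slots at every vertex defines a permutation $\pi_j$, and $(Y,\pi_1,\pi_2)$ is a configuration of cost $\mathsf{cost}(s)$. Choose these matchings so that the transition graph $\Gamma$ has as few cycles as possible.

Let $z$ be visited by $s$, and let $\Gamma_z$ be the cycle containing the node $o_z^h$. It contains the transitions $(o_z,\pi_1(o_z))$ and $(o_z,\pi_2(o_z))$, one from each layer. Suppose a transition $(a,\pi_j(a))$ at $z$ lies on another cycle. Exchanging the values $\pi_j(a)$ and $\pi_j(o_z)$ gives a valid layer on the same slots and merges the two cycles. This contradicts our choice. Hence all transitions at $z$ lie on $\Gamma_z$.

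Now let $(y,z)$ be an edge in the support of $s$, and let $a$ be one of its slots of load $1$. The node $a^t$ is incident to a transition at $y$, the node $a^h$ is incident to a transition at $z$, and a link joins them. Thus $\Gamma_y=\Gamma_z$. Since $s$ is connected, all cycles $\Gamma_z$ coincide. Every node is incident to some transition, so $\Gamma$ is a single cycle and Lemma 2 applies. ■

By (1), one evaluation of $P$ takes time $O^*(2^k)$. Claim 2 and Lemma 3 therefore give the first statement.

For the second statement, let $\sigma$ be the number of slots. Guess the largest cost $c^*$ of an edge used by a fixed optimal solution $s$, and delete all more expensive edges. If $c^*=0$, apply the first statement. Otherwise put $\theta=\varepsilon c^*/(2\sigma)$ and apply it with the costs $\lfloor\mathsf{cost}(e)/\theta\rfloor\le2\sigma/\varepsilon$. The returned flow $f$ has $\sum_e f(e)\le2\sigma$, and its rounded cost is at most that of $s$. Hence
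$$\mathsf{cost}(f)\le\mathsf{cost}(s)+2\sigma\theta=\mathsf{OPT}+\varepsilon c^*\le(1+\varepsilon)\mathsf{OPT}.$$
We return the cheapest flow found over the at most $m$ guesses. ∎

*Proof of Corollary 2.* Give each of the $k$ vertices demand $1$, split every other vertex, and give all edges capacity $1$. The simple cycle is a solution of cost $C$. Apply Theorem 1 and take an Euler tour of the resulting flow. Since $\mathsf{cap}^+=2$, it visits every other vertex at most twice. ∎

## 4 Parameterization by number of groups

In both proofs of this section, the promised solution is placed entirely in the first layer and the second layer is empty. A closed walk that repeats no slot defines a cyclic permutation of its slots. Its transition graph alternates between links and transitions along the walk, so it is a single cycle and Lemma 2 applies.

### 4.1 Cycles meeting given vertex sets

We select one vertex from each set by inclusion–exclusion. The selected vertices will have odd load, as in the odd sieving of Eiben, Koana and Wahlström [6].

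*Proof of Theorem 3.* Let $D_1,\dots,D_k$ be the sets, and guess a vertex $r$ of the cycle. Split all vertices and make every resulting edge a single slot. Write $a_v$ for the slot $(v^{\mathsf{in}},v^{\mathsf{out}})$. We use one group, with $A_1=\{a_r\}$ and $B_1=\emptyset$, and all other slots are optional. By (1), $P$ can be evaluated in polynomial time.

Introduce variables $z_{v,i}$ of cost $0$ for $v\in D_i$. Obtain $Q$ from $P$ by multiplying every monomial, with load $\ell$, by
$$\prod_{i=1}^k\ \sum_{v\in D_i}\ell(a_v)\,z_{v,i}.$$
Over $\mathbb F_2$ this factor is nonzero exactly if every $D_i$ contains a vertex $v$ with $\ell(a_v)=1$. The promised cycle therefore gives a monomial of $Q$ of cost $C$.

Conversely, take any monomial of $Q$. By Lemma 1, one component of its load contains all slots of load $1$, and so it meets every $D_i$. An Euler tour of this component visits every vertex at most twice and costs no more than the monomial.

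It remains to evaluate $Q$. For $I\subseteq[k]$, obtain $P_I$ from $P$ by multiplying each variable $x_{a_v,b}$ by $\prod_{i\in I:\,v\in D_i}(1+y\,z_{v,i})$, where $y$ is a new variable. A term of the coefficient of $y^k$ in $P_I$ chooses a configuration and $k$ distinct pairs. Each pair consists of a visit of a layer to a vertex $v$ and an index $i\in I$ with $v\in D_i$.

Sum these coefficients over all $I$. A term whose set of indices is $J$ is counted $2^{k-|J|}$ times, so it remains only if it uses every index exactly once. The sum is therefore $Q$. By interpolation in $y$, over a field of sufficiently large polynomial size, $Q$ can be evaluated in time $O^*(2^k)$. Lemma 3 completes the proof. ∎

### 4.2 Rural Postman with capacities

*Proof of Theorem 4.* Put $q=\sum_e\mathsf{req}(e)$. In the promised walk, mark $\mathsf{req}(e)$ traversals of each edge $e$. We may shorten the part between any two consecutive marked traversals to a simple path. Each edge then has at most $q$ unmarked traversals.

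If $e$ lies in the $i$-th component of the support of $\mathsf{req}$, give it $\mathsf{req}(e)$ slots in $A_i$. In addition, give every edge $\min\{\mathsf{cap}(e)-\mathsf{req}(e),q\}$ optional slots. Slots inherit the cost of their edge, and $M$ and all $B_i$ are empty.

The walk can be realized without repeating a slot and uses all slots of all $A_i$. With $Y=[c]$ it gives a monomial of $P$ of cost at most $C$. Conversely, every monomial of $P$ puts a total load between $\mathsf{req}(e)$ and $\mathsf{req}(e)+2(\mathsf{cap}(e)-\mathsf{req}(e))$ on each edge $e$. By Lemma 1, one component contains all required edges. We find a cheapest monomial using (1) and Lemma 3, and return an Euler tour of that component. ∎

## 5 Deterministic algorithms

Like Berger et al. [3], we divide a solution into a tree that provides connectivity and a flow that restores the degrees. We grow the tree one path at a time. After each path we guess a vertex from which an optimal solution can take over.

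**Theorem 5 (restated).** *Given an instance of Connected Flow with $\mathsf{OPT}<\infty$, one can deterministically find (a) a connected flow $f\le\mathsf{cap}+1$ of cost at most $\mathsf{OPT}$ in time $O^*(n^{O(k)})$, and (b) a connected flow $f\le\mathsf{cap}+2$ in time $O^*(k^{O(k)})$.*

*Proof.* We work in $G'$ without its demand edges, so each $v_i^{\mathsf{out}}$ is a source and each $v_i^{\mathsf{in}}$ is a sink. Cut an Euler tour of an optimal solution at all visits to $D$, and shorten each piece to a simple path. This gives a family $\mathcal P$ of source–sink paths that respects the capacities, meets the demands and has cost at most $\mathsf{OPT}$.

The endpoints of these paths define a strongly connected graph on $D$. We can therefore order $D$ so that, for each $i\ge2$, some path $P_i\in\mathcal P$ leads from $v_i^{\mathsf{out}}$ to a sink $v_j^{\mathsf{in}}$ with $j<i$. Both algorithms try all $k!$ orders.

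Both maintain an edge set $F$, initially empty, and perform steps $i=2,\dots,k$. At the start of step $i$, let
$$Z=V(F)\cup\{v_j^{\mathsf{in}}:j<i\}.$$
An *attachment* is a simple path from $v_i^{\mathsf{out}}$ whose only vertex in $Z$ is its last one. Let $L$ be the set of last vertices of attachments. The first vertex $z_i^*$ of $P_i$ in $Z$ exists and belongs to $L$.

In each step we add one attachment to $F$. Its edges are new, because their tails lie outside $Z$. After the last step, $F$ connects all demand vertices when viewed in $G$.

Each step also chooses a vertex $w_i$. At the end we compute a cheapest integral network flow $h\le\mathsf{cap}$ with the following supplies and demands, discarding the branch if none exists:

- supply $\mathsf{dem}(v_1)$ at $v_1^{\mathsf{out}}$, and $\mathsf{dem}(v_i)-1$ at $v_i^{\mathsf{out}}$ for $i\ge2$;
- one additional unit of supply at $w_i$ for each $i\ge2$;
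- demand $\mathsf{dem}(v_i)$ at each $v_i^{\mathsf{in}}$.

If every $w_i$ lies on $P_i$, then $h$ exists: take $\mathcal P$ and remove from each $P_i$ the part before $w_i$.

*Part (a).* In step $i$, try every $w_i\in L$ and add a cheapest attachment ending at $w_i$. Then $\chi_F+h$ is a flow in $G$ bounded by $\mathsf{cap}+1$, and we keep its component containing $D$.

Consider the branch with $w_i=z_i^*$ for all $i$. Each attachment costs at most the part of $P_i$ before $w_i$, and $h$ costs at most the rest of $\mathcal P$. So the cheapest result over all $k!\,n^{O(k)}$ branches costs at most $\mathsf{OPT}$.

*Part (b).* To avoid trying all of $L$, we allow the attachment to end at a vertex $z_i\neq w_i$. We maintain a second edge set $J$, initially empty, which may overlap $F$. At the start of step $i$, its incidence vector is a network flow with one unit of supply at $z_j$ and one unit of demand at $w_j$ for each $2\le j<i$.

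Form the residual graph by reversing the edges of $J$, and let $X$ be the set of vertices reachable from $L$ in it. Call a vertex an *exit* if it is the tail of an edge of the original graph that leaves $X$, or if it is a sink $v_j^{\mathsf{in}}\in X$.

**Claim 3.** *There are at most $2k$ exits, and one of them lies on $P_i$.*

*Proof of Claim.* No residual edge leaves $X$. Hence every original edge leaving $X$ belongs to $J$, and no edge of $J$ enters $X$. The number of edges leaving $X$ thus equals the net supply of $J$ in $X$, which is at most $k$. There are $k$ sinks, so the bound follows.

Now follow $P_i$ from $z_i^*\in L\subseteq X$. It either leaves $X$ or ends at a sink in $X$. In both cases it contains an exit. ■

We try every exit as $w_i$. Choose a simple residual path from some $z_i\in L$ to $w_i$, augment $J$ along it, and add an attachment ending at $z_i$ to $F$. This maintains the invariant on $J$.

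At the end, $\chi_F+\chi_J+h$ is a flow in $G$ bounded by $\mathsf{cap}+2$, and we keep its component containing $D$. By Claim 3, some branch has $w_i$ on $P_i$ for all $i$, and in that branch $h$ exists. There are at most $k!\,(2k)^k$ branches, each taking polynomial time. ∎

## 6 Conclusion and Further Research

Connected Flow is NP-complete for two demand vertices, but with one or two extra units of capacity per edge it is fixed-parameter tractable in the number of demand vertices. The excess of $1$ on odd capacities is optimal. Several questions remain open.

Can the excess on even capacities be reduced to $1$ in fixed-parameter time? Theorem 5(a) achieves this in polynomial time for each fixed $k$.

Can the factor $W$ in Theorem 1 be removed while keeping the cost at most $\mathsf{OPT}$? Is there a deterministic algorithm with constant excess and running time $O^*(2^{O(k)})$?

Finally, if the demands may also be exceeded by a constant factor, can a connected flow with constant congestion be found in polynomial time for unbounded $k$?

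## References

1. S. Akhoondian Amiri, S. Kreutzer, D. Marx, R. Rabinovich. Routing with congestion in acyclic digraphs. *Information Processing Letters*, 2019.
2. M. Bentert, D. Cavallaro, A. Heindl, K. Kawarabayashi, S. Kreutzer, J. Schröder. The directed disjoint paths problem with congestion. arXiv:2507.12096, 2025.
3. A. Berger, L. Kozma, M. Mnich, R. Vincze. Time- and space-optimal algorithm for the many-visits TSP. *ACM Transactions on Algorithms*, 2020.
4. A. Björklund, T. Husfeldt, N. Taslaman. Shortest cycle through specified elements. SODA 2012.
5. M. Cygan, J. Nederlof, M. Pilipczuk, M. Pilipczuk, J. M. M. van Rooij, J. O. Wojtaszczyk. Solving connectivity problems parameterized by treewidth in single exponential time. FOCS 2011.
6. E. Eiben, T. Koana, M. Wahlström. Determinantal sieving. SODA 2024.
7. F. V. Fomin, P. A. Golovach, T. Korhonen, K. Simonov, G. Stamoulis. Fixed-parameter tractability of maximum colored path and beyond. SODA 2023.
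8. S. Fortune, J. Hopcroft, J. Wyllie. The directed subgraph homeomorphism problem. *Theoretical Computer Science*, 1980.
9. A. C. Giannopoulou, K. Kawarabayashi, S. Kreutzer, O. Kwon. Directed tangle tree-decompositions and applications. SODA 2022.
10. G. Gutin, M. Wahlström, A. Yeo. Rural postman parameterized by the number of components of required edges. *Journal of Computer and System Sciences*, 2017.
11. A. R. Klivans, D. A. Spielman. Randomness efficient identity testing of multivariate polynomials. STOC 2001.
12. T. Koana, S. Kumabe, J. Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.
13. Ł. Kowalik, S. Li, W. Nadara, M. Smulewicz, M. Wahlström. Many visits TSP revisited. ESA 2020; arXiv:2005.02329.
14. I. Mannens, J. Nederlof, C. Swennenhuis, K. Szilágyi. On the parameterized complexity of the connected flow and many visits TSP problem. arXiv:2106.11689, 2021.
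15. K. Mulmuley, U. V. Vazirani, V. V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica*, 1987.
16. M. Wahlström. Abusing the Tutte matrix: an algebraic instance compression for the $K$-set-cycle problem. STACS 2013.
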